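\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{Dynamic Rationing of Harvested Energy:\\ Constant-Gap Capacity under Correlated Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a transmitter that harvests energy from its environment, stores it in a finite battery, and communicates over a Gaussian channel. When energy arrivals are i.i.d.\ or block i.i.d., the optimal throughput and the Shannon capacity are known up to an additive constant. We remove these independence assumptions. Let $B$ be the battery size and let $H$ be a conditional first moment that we call the projected refill time. For every stationary ergodic arrival process, we show that capacity lies between $\Phi-2.66$ and $\Phi+0.54$ bits, where $\Phi=\Ex[\frac12\log_2(1+B/H)]$. The receiver needs no information about the arrivals. Our power control policies adapt the projected proportional allocation (PPA) rule of Manshadi, Niazadeh, and Rodilitz for rationing a fixed stock. One of them is within $0.531$ bits per slot of the optimal online policy for every arrival process, stationary or not. In contrast, the fixed-fraction policies that suffice for i.i.d.\ arrivals have an unbounded gap already for a two-state Markov source.
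\end{abstract}

\section{Introduction}

A solar-powered sensor at dusk must decide how quickly to drain its battery. The rate of communication is only logarithmic in power, so spending quickly is wasteful. Saving is wasteful too, because a battery that is still full at sunrise cannot store the new harvest. The right pace depends on how long the darkness will last. Daylight and weather are persistent, so the recent past says a great deal about that duration.

The standard model of this problem is the Gaussian energy-harvesting channel with a finite battery (Ulukus et al., 2015). No closed form is known for its capacity, and a line of work has instead determined it up to an additive constant that is independent of all system parameters. Such results are available for i.i.d.\ arrivals (Dong et al., 2015; Shaviv et al., 2016; Shaviv and \"Ozg\"ur, 2016) and for arrivals that are constant on blocks and independent across blocks (Shaviv and \"Ozg\"ur, 2018). To the best of our knowledge, a constant-gap characterization for correlated arrivals has remained open, even for general finite-state Markov sources.

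\subsection{Overview of Contributions}

We give such a characterization for arbitrary correlation and arbitrary side information at the transmitter. Specifically:
\begin{enumerate}[label=(\roman*)]
\item We identify a formula $\Phi$, based on one conditional first moment per slot, which no online policy exceeds by more than $0.531$ bits per slot (Theorem~\ref{thm:upper}).
\item We show that dividing the battery level by this conditional moment achieves $\Phi$ up to $0.722$ bits (Theorem~\ref{thm:ppa}). Applying the same rule to each unit of energy separately comes within $0.531$ bits of the optimal online policy (Theorem~\ref{thm:unit}).
\item For stationary ergodic arrivals, we show that capacity is within $1.93$ bits of the optimal throughput, and hence within a constant of $\Phi$ (Theorem~\ref{thm:capacity}).
\item We show that two features of the i.i.d.\ case are lost under correlation. Foresight can be worth $\frac12\log\log B-O(1)$ bits, and every fixed-fraction policy can lose $\Omega(\log B)$ bits (Propositions~\ref{prop:offline} and~\ref{prop:fixed}).
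\end{enumerate}
We do not determine the exact capacity, and we do not claim that our constants are the best possible.

\runin{Viewing power control as rationing:}
Our starting point is the work of Manshadi, Niazadeh, and Rodilitz (2021) on dividing a fixed stock among agents with arbitrarily correlated demands. Their PPA policy splits the remaining stock between the current demand and the conditional expectation of all future demand. Two facts drive their analysis. First, the ratio of projected demand to remaining supply does not increase in expectation. Second, the value-to-go admits a bound that is linear in future demand, so a backward induction needs only first moments. We use the rule and both facts. In our setting the stock is energy, and each slot demands an equal share of it until it is replaced by fresh energy.

\runin{Establishing an upper bound:}
Unlike a fixed stock, a battery is replenished, in random and partial amounts. We therefore weight each future slot by a factor that decays as new energy arrives. A pathwise inequality shows that no policy can spend much more than one battery per weighted horizon. Taking conditional expectations turns this into an upper bound for online policies.

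\runin{Approaching the upper bound:}
For the basic policy, we prove an invariant that is linear in the logarithm of the battery level. For the unit-level policy, we use the demand-to-supply ratio of each unit as a price. Because these prices do not rise in expectation, no competing policy can profit by saving energy for later. This compares our policy directly with the optimal online policy, which we never compute.

\runin{From throughput to capacity:}
A receiver that does not observe the arrivals does not know the transmit power. Shaviv et al.\ (2016) handle this by paying the entropy rate of the power sequence, which they keep small using the structure of i.i.d.\ arrivals. We instead draw symbols from a randomly shifted geometric constellation. One decoding metric then serves all power levels, and the loss is constant for any stationary ergodic power sequence.

\subsection{Related Work}

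\runin{Power control with harvested energy:}
When arrivals are known in advance, the optimal schedule has an explicit description (Tutuncuoglu and Yener, 2012). For i.i.d.\ arrivals revealed online, Shaviv and \"Ozg\"ur (2016) show that spending a fixed fraction of the battery is within $\frac12\log e\approx0.72$ bits and a factor of two of optimal. Their argument compares general arrivals with random full recharges, and our definition of the refill time builds on that comparison. Arafa et al.\ (2018) treat other utilities, Yang and Chen (2020) find the maximin policy for i.i.d.\ arrivals, and Shaviv and \"Ozg\"ur (2018) treat block i.i.d.\ arrivals. Our basic policy reduces to the fixed-fraction policy in the i.i.d.\ case.

\runin{Capacity of energy-harvesting channels:}
Ozel and Ulukus (2011, 2012) study the cases of no battery and an infinite battery, and Jog and Anantharam (2016) study deterministic arrivals. Mao and Hassibi (2017) give multi-letter expressions and computable bounds for discrete channels. Closest to our work are the constant-gap results of Dong et al.\ (2015), Shaviv et al.\ (2016), and Shaviv and \"Ozg\"ur (2018). Our code combines three classical tools: coding over strategies (Shannon, 1958), threshold decoding (Feinstein, 1954), and the randomly shifted geometric sequences used in search (Beck and Newman, 1970).

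\runin{Online decisions under correlation:}
Spending wealth in inverse proportion to expected remaining lifetime is a classical rule for logarithmic utility (see Yaari, 1965). Conditional expectations also yield guarantees under arbitrary correlation in inventory control (Levi et al., 2007), optimal stopping (Chen and Goldberg, 2018), and competitive analysis (Kesselheim et al., 2026). Those papers do not address the channel studied here.

\section{Model and Preliminaries}\label{sec:model}

\runin{Problem setup:}
There are $n$ slots and a battery of size $B>0$. Energy $E_t\ge0$ arrives at the start of slot $t$. The transmitter's information in slot $t$ is a $\sigma$-field $\F_t$. We assume only that $\F_1\subseteq\dots\subseteq\F_n$ and that $E_t$ is $\F_t$-measurable, so $\F_t$ may include forecasts or any other side information. If the transmitter spends $g_t$ in slot $t$, the battery level evolves as
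\begin{equation}\label{eq:battery}
b_1=B,\qquad b_{t+1}=\min\{B,\ b_t-g_t+E_{t+1}\}.
\end{equation}
A sequence $(g_t)$ is \emph{feasible} if $0\le g_t\le b_t$ for all $t$. A \emph{policy} is a feasible sequence in which each $g_t$ is $\F_t$-measurable. Replacing $E_t$ by $\min\{E_t,B\}$ does not change \eqref{eq:battery}, so we assume $E_t\le B$ and write $p_t=E_t/B$.

Unrolling \eqref{eq:battery} gives $b_t=\min_{s\le t}\{B+\sum_{i=s+1}^tE_i-\sum_{i=s}^{t-1}g_i\}$. Hence a nonnegative sequence is feasible if and only if
\begin{equation}\label{eq:window}
\sum_{i=s}^{t}g_i\ \le\ B+\sum_{i=s+1}^{t}E_i\qquad\text{for all } s\le t.
\end{equation}
In particular, averages of feasible sequences are feasible, and so is any nonnegative sequence below a feasible one.

\runin{Objectives:}
Throughout, $\log$ is in base two and $\ln$ is the natural logarithm. Let $r(g)=\frac12\log(1+g)$. The \emph{throughput} of a policy is $\frac1n\sum_t\Ex[r(g_t)]$, and $\Theta_n$ denotes its supremum over policies. We use two elementary inequalities:
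\begin{align}
r(\lambda x)&\ge r(x)+\tfrac12\log\lambda &&\text{for }\lambda\in(0,1],\ x\ge0,\label{eq:scale}\\
r(x)&\le r(y)+\frac{\log e}{2e}\cdot\frac{x}{y} &&\text{for }x\ge0,\ y>0.\label{eq:tangent}
\end{align}
The first holds because $1+\lambda x\ge\lambda(1+x)$. The second is trivial for $x\le y$. For $x>y$, it follows from \eqref{eq:scale} with $\lambda=y/x$ and the tangent bound $\ln z\le z/e$.

Our second objective concerns the \emph{stationary setting}. Here $(S_t)_{t\in\mathbb Z}$ is a stationary ergodic process on a standard Borel space, $E_t$ is a fixed function of $S_t$, and $\F_t=\sigma(S_1,\dots,S_t)$. Lookahead is modeled by including future arrivals in $S_t$. The channel output is $Y_t=X_t+Z_t$, where the $Z_t$ are i.i.d.\ standard normal. The message, the noise, and the process $(S_t)$ are independent. The encoder chooses $X_t$ from the message and $S_1,\dots,S_t$, and $(X_t^2)$ must be feasible almost surely.

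\begin{definition}[Capacity]
A rate $R$ is achievable if there are codes of every length $n$ with $\lceil2^{nR}\rceil$ equally likely messages whose error probability tends to zero. The capacity $C$ is the supremum of achievable rates when the decoder sees only $Y_1,\dots,Y_n$. We write $C^+$ for the capacity when the decoder also sees $S_1,\dots,S_n$ and the encoder also sees past outputs.
\end{definition}

All of our bounds are stated in terms of the following quantity.

\begin{definition}[Projected Refill Time]\label{def:H}
The refill time and the projected refill time in slot $t$ are
\[
\tau_t=\sum_{s=t}^{n}\ \prod_{i=t+1}^{s}(1-p_i),\qquad H_t=\Ex[\tau_t\mid\F_t].
\]
The projected rate is $\Phi_n=\frac1n\sum_{t}\Ex[r(B/H_t)]$. In the stationary setting we also define
\[
\tau=\sum_{s\ge0}\prod_{i=1}^{s}(1-p_i),\qquad H=\Ex[\tau\mid S_0,S_{-1},\dots],\qquad \Phi=\Ex[r(B/H)].
\]
\end{definition}

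To interpret $\tau_t$, imagine that slot $i$ recharges the battery completely with probability $p_i$ and otherwise adds nothing. Then $\tau_t$ is the mean number of slots until the next recharge or the end of the horizon. Note that $H_n=1$, and that for $t<n$,
\begin{equation}\label{eq:H}
H_t=1+\Ex[(1-p_{t+1})H_{t+1}\mid\F_t].
\end{equation}
The next lemma, proved in Appendix~\ref{apx:limit}, connects the two versions of the projected rate.

\begin{lemma}[Limit of the Projected Rate]\label{lem:limit}
In the stationary setting, $\Phi_n\to\Phi$ as $n\to\infty$.
\end{lemma}

\section{Constant-Gap Bounds on Throughput and Capacity}

We first bound the throughput of all policies in Section~\ref{sec:upper}. We then introduce the PPA policy and analyze it in Sections~\ref{sec:policy} and~\ref{sec:lower}, and we refine it in Section~\ref{sec:unit}. None of these results assumes stationarity. Section~\ref{sec:capacity} turns to capacity.

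\subsection{Upper Bound on Throughput}\label{sec:upper}

\begin{theorem}[Upper Bound on Throughput]\label{thm:upper}
For every arrival process and every horizon,
\[
\Theta_n\ \le\ \Phi_n+\frac{\log e}{e}\ \le\ \Phi_n+0.531.
\]
\end{theorem}

\begin{proof}
Fix a policy. Let $y_s=b_s-g_s\in[0,B]$ be the energy left after slot $s$, and let
\[
D_s=\sum_{t\le s}g_t\prod_{i=t+1}^{s}(1-p_i).
\]
We claim that $D_s+y_s\le2B$ on every sample path. For $s=1$ the sum equals $B$. For $s>1$, we have $D_s=(1-p_s)D_{s-1}+g_s$ and $b_s\le y_{s-1}+p_sB$. By induction,
\[
D_s+y_s=(1-p_s)D_{s-1}+b_s\le(1-p_s)(D_{s-1}+y_{s-1})+p_s(y_{s-1}+B)\le2B.
\]
Exchanging the order of summation gives $\sum_tg_t\tau_t=\sum_sD_s\le2Bn$. Since $g_t$ is $\F_t$-measurable, it follows that $\sum_t\Ex[g_tH_t/B]\le2n$. Now apply \eqref{eq:tangent} with $x=g_t$ and $y=B/H_t$, and average over $t$.
\end{proof}

\begin{remark}[Comparison with the Offline Optimum]
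For i.i.d.\ arrivals, knowing the future is worth only a constant number of bits, so the offline optimum is an adequate benchmark (Shaviv et al., 2016). Under correlation it is not, which is why Theorem~\ref{thm:upper} must depend on the transmitter's information. Let $\Theta_n^{\rm off}$ be the optimal throughput when all arrivals are known from the start. Appendix~\ref{apx:offline} proves the following.
\end{remark}

\begin{proposition}[Value of Foresight]\label{prop:offline}
For every arrival process, $\Theta_n^{\rm off}-\Theta_n\le\frac12\log\big(3+3\ln\lceil B\rceil\big)$. For every integer $B\ge2$, there is a stationary ergodic arrival process with
\[
\liminf_n\,(\Theta_n^{\rm off}-\Theta_n)\ \ge\ \tfrac12\log\ln B-3.2.
\]
\end{proposition}

\subsection{Projected Proportional Allocation of Energy}\label{sec:policy}

Suppose for a moment that the battery will next be recharged, completely, in exactly $\tau$ slots. By concavity, the best plan is to spend $b_t/\tau$ in each of them. This is a proportional allocation in which the current slot has demand $1$ and the later slots have total demand $\tau-1$. Following Manshadi et al.\ (2021), we replace the unknown future demand by its conditional expectation.

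\begin{center}
\fbox{\parbox{0.85\textwidth}{\textbf{PPA policy.} In slot $t$, given the battery level $b_t$, spend $g_t=b_t/H_t$.}}
\end{center}

The policy is feasible because $H_t\ge1$. It uses one number from the forecast in each slot and no other distributional information.

\begin{remark}\label{rem:positive}
Under the PPA policy, $b_t>0$ almost surely for all $t$. Indeed, the policy empties a nonempty battery only if $H_t=1$. For $t<n$, \eqref{eq:H} then forces $p_{t+1}=1$ almost surely, so the battery is full again in the next slot.
\end{remark}

\subsection{Throughput of the PPA Policy}\label{sec:lower}

\begin{theorem}[Throughput Guarantee of the PPA Policy]\label{thm:ppa}
For every arrival process and every horizon, the throughput of the PPA policy is at least $\Phi_n-\frac12\log e\ge\Phi_n-0.722$.
\end{theorem}

The policy would attain $\Phi_n$ if the battery were always full. We therefore track the shortfall $L_t=\ln(B/b_t)$, which is finite by Remark~\ref{rem:positive}. The main step is a bound on the expected remaining shortfall that is linear in $L_t$, with slope $H_t$.

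\begin{lemma}[Upper Bound on Expected Shortfall]\label{lem:shortfall}
Under the PPA policy, for every $t\le n$,
\[
\Ex\Big[\sum_{s=t}^{n}L_s\ \Big|\ \F_t\Big]\ \le\ H_tL_t+(n-t).
\]
\end{lemma}

Given the lemma, the theorem follows in two steps. Taking $t=1$ and using $L_1=0$ gives $\sum_s\Ex[L_s]\le n$. By \eqref{eq:scale}, $r(b_s/H_s)\ge r(B/H_s)-\frac12(\log e)L_s$, and we average over $s$.

\begin{proof}[Proof of Lemma~\ref{lem:shortfall}]
We use backward induction. For $t=n$ the claim is an equality, so let $t<n$. Set $c_t=\ln\frac{H_t}{H_t-1}$ if $H_t>1$, and $c_t=0$ otherwise. We first show that, almost surely,
\begin{equation}\label{eq:L}
L_{t+1}\le(1-p_{t+1})(L_t+c_t).
\end{equation}
There are two cases.
\begin{enumerate}[label=(\roman*)]
\item \emph{Certain refill ($H_t=1$).} Here $p_{t+1}=1$ and $b_{t+1}=B$, so both sides vanish.
\item \emph{Uncertain refill ($H_t>1$).} The energy left after slot $t$ is $y_t=b_t(1-1/H_t)$, so $\ln(B/y_t)=L_t+c_t$. The number $(1-p_{t+1})y_t+p_{t+1}B$ is at most $B$ and at most $y_t+E_{t+1}$. It is therefore at most $b_{t+1}$, and \eqref{eq:L} follows from concavity of the logarithm.
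\end{enumerate}
Combining the inductive hypothesis with \eqref{eq:L} and \eqref{eq:H},
\begin{align*}
\Ex\Big[\sum_{s=t}^{n}L_s\ \Big|\ \F_t\Big]
&\le L_t+\Ex[H_{t+1}L_{t+1}\mid\F_t]+(n-t-1)\\
&\le L_t+(H_t-1)(L_t+c_t)+(n-t-1).
\end{align*}
Finally, $(H_t-1)c_t\le1$ because $\ln(1+z)\le z$.
\end{proof}

\subsection{Unit-Level PPA and the Optimal Online Policy}\label{sec:unit}

Theorems~\ref{thm:upper} and~\ref{thm:ppa} place the PPA policy within $1.26$ bits of optimal. We now reduce this gap by rationing each unit of energy separately.

Let $A_t=\sum_{i=2}^tE_i$, and label units of energy by real numbers $x>-B$ in order of arrival. Say that unit $x$ is \emph{live} in slot $t$ if $A_t-B<x\le A_t$. Thus the live units are the most recent $B$ units to have arrived. Since $A_t$ is nondecreasing, the slots in which $x$ is live form an interval $W_x$, which may be empty. The event $\{t\in W_x\}$ belongs to $\F_t$.

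\begin{lemma}[Properties of Live Units]\label{lem:units}
The following hold on every sample path.
\begin{enumerate}[label=(\alph*)]
\item If $z_t(x)\ge0$ vanishes for $t\notin W_x$ and $\sum_tz_t(x)\le1$ for all $x$, then $g_t=\int z_t(x)\,dx$ is feasible.
\item Every feasible sequence spends at most $2B$ during $W_x$.
\item The live units in each slot have measure $B$, and so $\int|W_x|\,dx=nB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a unit that is live in some slot of $[s,t]$ lies in $(A_s-B,A_t]$. This interval has length $B+A_t-A_s$, which gives \eqref{eq:window}. For (b), if $W_x=[s,t]$, then $x\le A_s$ and $A_t<x+B$. Hence $A_t-A_s<B$, and we apply \eqref{eq:window}. Part (c) is immediate.
\end{proof}

For $t\in W_x$, let $h_t(x)=\Ex\big[\,|W_x\cap[t,n]|\ \big|\ \F_t\big]\ge1$ be the projected remaining life of unit $x$. We compute it from a regular conditional distribution of the future arrivals, so it is jointly measurable. Let $u_t(x)$ be the fraction of the unit that is unspent before slot $t$, starting from $1$.

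\begin{center}
\fbox{\parbox{0.85\textwidth}{\textbf{Unit-level PPA policy.} In slot $t$, spend the fraction $z_t(x)=u_t(x)/h_t(x)$ of each live unit $x$, so that $g_t=\int z_t(x)\,dx$.}}
\end{center}

This is a policy by Lemma~\ref{lem:units}(a), and it too uses only conditional first moments.

\begin{theorem}[Unit-Level PPA Is Near-Optimal]\label{thm:unit}
For every arrival process, the unit-level PPA policy $(g_t)$ and any other policy $(g^*_t)$ satisfy
\begin{equation}\label{eq:pf}
\frac1n\sum_{t}\Ex\Big[\frac{g^*_t}{g_t}\Big]\le2.
\end{equation}
Consequently, the throughput of $(g_t)$ is at least $\Theta_n-\frac{\log e}{e}\ge\Theta_n-0.531$.
\end{theorem}

The proof prices each unit by its ratio of projected demand to remaining supply. Define $R_t(x)=h_t(x)/u_t(x)$ for $t\in W_x$, and $R_t(x)=0$ otherwise. The next lemma bounds the value of any policy's spending at these prices.

\begin{lemma}[Value of Spending at PPA Prices]\label{lem:price}
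For every unit $x$ and every policy $(g^*_t)$,
\[
\Ex\Big[\sum_tg^*_tR_t(x)\Big]\le2B\,\Ex|W_x|.
\]
\end{lemma}

\begin{proof}
We drop the argument $x$ and work on the event $\{t\in W\}$. Set $R_{n+1}=0$. We first show that
\begin{equation}\label{eq:super}
\Ex[R_{t+1}\mid\F_t]\le R_t.
\end{equation}
This is clear for $t=n$. For $t<n$, since $W$ is an interval, $h_t=1+\Ex[h_{t+1}\mathbf 1\{t+1\in W\}\mid\F_t]$. If $h_t=1$, then almost surely $t+1\notin W$, so $R_{t+1}=0$. If $h_t>1$, then $u_{t+1}=u_t(h_t-1)/h_t$, and
\[
\Ex[R_{t+1}\mid\F_t]=\frac{h_t-1}{u_{t+1}}=\frac{h_t}{u_t}=R_t.
\]
The same two cases show inductively that $u_t>0$ almost surely while the unit is live, so $R_t$ is finite.

Let $v_t=2B-\sum_{i\in W,\,i<t}g^*_i$, which is nonnegative by Lemma~\ref{lem:units}(b). We claim that, on $\{t\in W\}$,
\[
\Ex\Big[\sum_{s\ge t}g^*_sR_s\ \Big|\ \F_t\Big]\le v_tR_t.
\]
We argue by backward induction, starting from the empty sum at $n+1$. Note that $v_{t+1}=v_t-g^*_t$ is $\F_t$-measurable, and that all later terms vanish if $t+1\notin W$. By \eqref{eq:super}, the left side is at most
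\[
g^*_tR_t+v_{t+1}\Ex[R_{t+1}\mid\F_t]\le g^*_tR_t+(v_t-g^*_t)R_t=v_tR_t.
\]
If $t$ is the first slot of $W$, then $v_t=2B$ and $R_t=\Ex[\,|W|\mid\F_t]$. Taking expectations and summing over the possible first slots proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
On the live units, $z_t(x)R_t(x)=1$. These units have measure $B$, so the Cauchy--Schwarz inequality gives $g_t\int R_t(x)\,dx\ge B^2$. By Lemmas~\ref{lem:price} and~\ref{lem:units}(c),
\[
\sum_t\Ex\Big[\frac{g_t^*}{g_t}\Big]\le\frac1{B^2}\int\Ex\Big[\sum_tg^*_tR_t(x)\Big]dx\le\frac{2B\cdot nB}{B^2}=2n.
\]
The throughput bound follows from \eqref{eq:tangent} with $x=g_t^*$ and $y=g_t$.
\end{proof}

\subsection{Shannon Capacity}\label{sec:capacity}

We now return to the stationary setting. Let $\kappa=e\sqrt{2\pi e}/4$, so that $\log(1+\kappa)<1.93$.

\begin{theorem}[Capacity up to a Constant Gap]\label{thm:capacity}
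For every stationary ergodic process $(S_t)$ and every $B>0$,
\begin{equation}\label{eq:cap}
\limsup_n\Theta_n-\log(1+\kappa)\ \le\ C\ \le\ C^+\ \le\ \liminf_n\Theta_n.
\end{equation}
Consequently, $\Phi-2.66\le C\le C^+\le\Phi+0.54$.
\end{theorem}

The last statement follows from \eqref{eq:cap}, Theorems~\ref{thm:upper} and~\ref{thm:ppa}, and Lemma~\ref{lem:limit}. Since $C\le C^+$ by definition, it remains to prove the two outer inequalities in \eqref{eq:cap}.

\begin{proof}[Proof of the upper bound]
Consider a code of length $n$ with message $M$, in the model that defines $C^+$. Write $S^n=(S_1,\dots,S_n)$, and let $g_t=\Ex[X_t^2\mid S^n]$. The input $X_t$ is a function of $M$, the past noise, and $S^t$. Since the message and noise are independent of $S^n$, the variable $g_t$ is a function of $S^t$. By \eqref{eq:window}, the sequence $(g_t)$ is also feasible, so it is a policy. Writing $\mathsf h$ for differential entropy, and using that the Gaussian maximizes it for a given second moment,
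\[
I(M;Y^n,S^n)=I(M;Y^n\mid S^n)\le\sum_t\big(\mathsf h(Y_t\mid S^n)-\mathsf h(Z_t)\big)\le\sum_t\Ex[r(g_t)]\le n\Theta_n.
\]
Fano's inequality completes the proof.
\end{proof}

For the lower bound, we first pass to a stationary policy. The following lemma is proved in Appendix~\ref{apx:stationary}.

\begin{lemma}[Stationary Policies Suffice]\label{lem:stationary}
For every $N$ and $\epsilon>0$, there is a function $G$ with the following properties. The sequence given by $g_t=0$ for $t<N$ and $g_t=G(S_{t-N+1},\dots,S_t)$ for $t\ge N$ is a policy for every horizon. Moreover, $\Ex[r(g_N)]\ge\Theta_N-r(B/N)-\epsilon$.
\end{lemma}

\begin{proof}[Proof of the lower bound]
Take a policy $(g_t)$ from Lemma~\ref{lem:stationary}. We show that every positive rate $R<\Ex[r(g_N)]-\log(1+\kappa)$ is achievable. Letting $\epsilon\to0$ and $N\to\infty$ along a suitable subsequence then gives the claim.

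\emph{Encoding.} A \emph{letter} is a pair $U=(\sigma,V)$, where $\sigma$ is a uniform sign and $V$ is independent and uniform on $[0,2)$. It defines the constellation
\[
\Lambda(U)=\{\sigma e^{V+2k}:k\in\mathbb Z\}.
\]
Draw an independent letter $U_t(m)$ for every message $m$ and slot $t$. To send $m$, let $X_t$ be the point of $\Lambda(U_t(m))$ of largest magnitude subject to $X_t^2\le g_t$. If $g_t=0$, let $X_t=0$. Then $(X_t^2)$ is feasible for every codebook.

\emph{Decoding.} Let $\varphi$ be the standard normal density, and define
\[
f(U,y)=\sum_{x\in\Lambda(U)}4|x|\,\varphi(y-x),\qquad q(U,y)=\frac{1+\kappa f(U,y)}{1+\kappa}.
\]
The points of $\Lambda(U)$ have intensity $dx/(4|x|)$ on the real line. Therefore $\Ex_U[f(U,y)]=\int\varphi(y-x)\,dx=1$, and $\Ex_U[q(U,y)]=1$ for every $y$. Choose $\delta>0$ with $R+\delta<\Ex[r(g_N)]-\log(1+\kappa)$. Say that message $m$ \emph{passes} if
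\[
\sum_{t}\log q(U_t(m),Y_t)\ge n(R+\delta).
\]
The decoder outputs the unique message that passes, if there is one.

\emph{Incorrect messages.} The letters of an unsent message are independent of each other and of the outputs. Hence $\prod_tq(U_t(m),Y_t)$ has mean one. By Markov's inequality and a union bound, some unsent message passes with probability at most $\lceil2^{nR}\rceil2^{-n(R+\delta)}$, which tends to zero.

\emph{The correct message.} Keeping only the term $x=X_t$ in $f$ (or no term, if $g_t=0$) shows that $\log q(U_t(m),Y_t)\ge\psi_t$, where
\[
\psi_t=\log\big(1+4\kappa|X_t|\varphi(Z_t)\big)-\log(1+\kappa).
\]
Given $g_t>0$, the variable $\ln\sqrt{g_t}-\ln|X_t|$ is uniform on $[0,2)$, so it has mean $1$. Also $\Ex[\ln\varphi(Z_t)]=-\frac12\ln(2\pi e)$. By the choice of $\kappa$,
\[
\Ex\big[\ln\big(4\kappa|X_t|\varphi(Z_t)\big)\ \big|\ g_t\big]=\ln\sqrt{g_t}.
\]
The function $v\mapsto\log(1+e^v)$ is convex, so Jensen's inequality gives
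\[
\Ex[\psi_t\mid g_t]\ \ge\ \log(1+\sqrt{g_t})-\log(1+\kappa)\ \ge\ r(g_t)-\log(1+\kappa).
\]
This also holds when $g_t=0$.

Each $\psi_t$ is bounded, because $|X_t|\le\sqrt B$. For $t\ge N$, it is a fixed function of $(S_{t-N+1},\dots,S_t,U_t(m),Z_t)$. A stationary ergodic process paired with an independent i.i.d.\ process is stationary and ergodic. By the ergodic theorem, $\frac1n\sum_t\psi_t\to\Ex[\psi_N]>R+\delta$ almost surely. So the correct message passes with probability tending to one.

The error probability averaged over codebooks thus tends to zero, and for each $n$ some fixed codebook does at least as well as the average.
\end{proof}

\section{Illustrative Examples}

We now evaluate the formula $\Phi$ in some standard models and compare the PPA policy with fixed-fraction policies.

\subsection{Independent and Markov Arrivals}

If the arrivals are i.i.d.\ with mean $\mu>0$ (after clipping at $B$) and there is no side information, then $H=\sum_{s\ge0}(1-\mu/B)^s=B/\mu$. Hence $\Phi=\frac12\log(1+\mu)$. Away from the end of the horizon, the PPA policy spends the fraction $\mu/B$ of the battery. This recovers the formula and the policy of Shaviv and \"Ozg\"ur (2016).

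Next, let $(S_t)$ be an irreducible finite Markov chain with transition matrix $P$ and stationary distribution $\pi$. Suppose that state $i$ brings energy $p(i)B$, where some $p(i)$ is positive. Let $\Delta$ be the diagonal matrix with entries $1-p(i)$. Summing the series in Definition~\ref{def:H} gives
\[
\big(H(i)\big)_i=(I-P\Delta)^{-1}\mathbf 1,\qquad \Phi=\sum_i\frac{\pi(i)}{2}\log\Big(1+\frac{B}{H(i)}\Big).
\]
One linear system thus determines the capacity to within the constants of Theorem~\ref{thm:capacity}.

\subsection{Fixed-Fraction Policies under Correlation}

Consider a chain with two states, \emph{on} and \emph{off}, that switches state with probability $\rho$ in each slot. The arrival is $B$ when it is on and $0$ when it is off. Then $H(\mathrm{on})=2$ and $H(\mathrm{off})=1/\rho$, so
\[
\Phi=\tfrac12r(B/2)+\tfrac12r(\rho B).
\]
The mean arrival is $B/2$ for every $\rho$, so no formula based on the mean can be accurate here. Nor can any single fraction suit both states, as we prove in Appendix~\ref{apx:fixed}.

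\begin{proposition}[Gap of Fixed-Fraction Policies]\label{prop:fixed}
Let $\rho=B^{-1/2}$ and $B\to\infty$. The long-run throughput of the PPA policy is $\frac38\log B+O(1)$. Uniformly over $\theta\in[0,1]$, the long-run throughput of the policy $g_t=\theta b_t$ is at most $\frac5{16}\log B+O(1)$.
\end{proposition}

\section{Concluding Remarks, Extensions, and Future Directions}

\subsection{Summary}

We characterized the throughput and capacity of the finite-battery Gaussian channel up to universal constants, without independence assumptions on the energy arrivals. At this level of accuracy, the correlation and the side information matter only through the projected refill time. The corresponding policies are the proportional rule of fair dynamic rationing, applied either to the whole battery or to each unit of energy.

\subsection{Extensions}

\subsubsection{Fading and Multiple Antennas}

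The proofs of Theorems~\ref{thm:upper}--\ref{thm:unit} use the rate function only through \eqref{eq:scale} and \eqref{eq:tangent}, and they do so on each sample path. Moreover, \eqref{eq:tangent} follows from \eqref{eq:scale} and monotonicity. The same proofs therefore give the following.

\begin{corollary}[General Rate Functions]
Let the rate in slot $t$ be a random, nonnegative, nondecreasing function $r_t$ with $\Ex[r_t(B)]<\infty$, arbitrarily correlated with the arrivals. Suppose that $r_t(\lambda x)\ge r_t(x)+\frac c2\log\lambda$ for all $\lambda\in(0,1]$ and $x\ge0$. Then Theorems~\ref{thm:upper}--\ref{thm:unit} hold with $r_t$ in place of $r$ and each additive gap multiplied by $c$.
\end{corollary}

For a fading channel, $r_t(x)=\frac12\log(1+\gamma_tx)$ and $c=1$. The unit-level PPA policy does not adapt its power to the gains $\gamma_t$, yet it is within $0.531$ bits of the best online policy that does. For a real multi-antenna channel, $c$ can be any bound on the rank of the channel matrix.

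\subsubsection{Conservative Forecasts}

Overestimating the refill time has a limited cost.

\begin{corollary}[Robustness to Overestimates]
Let $\widehat H_t\ge H_t$ be finite and $\F_t$-measurable. The policy $g_t=b_t/\widehat H_t$ has throughput at least $\Phi_n-\frac12\log e-\frac1{2n}\sum_t\Ex[\log(\widehat H_t/H_t)]$.
\end{corollary}

Indeed, this policy leaves at least $b_t(1-1/H_t)$ in the battery, so \eqref{eq:L} and Lemma~\ref{lem:shortfall} still hold. The additional term comes from \eqref{eq:scale}.

\subsection{Future Directions}

An additive guarantee says little when rates are small. It would be valuable to find the best multiplicative guarantee for a closed-form policy under arbitrary correlation. Tightening the constants in Theorem~\ref{thm:capacity} is another natural goal. Finally, our policies assume that the relevant conditional moments are known, and one could ask how quickly they can be learned from observed arrivals.

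\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arafa, A., Baknina, A., and Ulukus, S. (2018). Online fixed fraction policies in energy harvesting communication systems. \emph{IEEE Trans. Wireless Commun.} 17.
\item Beck, A. and Newman, D. J. (1970). Yet more on the linear search problem. \emph{Israel J. Math.} 8.
\item Chen, Y. and Goldberg, D. A. (2018). Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
\item Dong, Y., Farnia, F., and \"Ozg\"ur, A. (2015). Near optimal energy control and approximate capacity of energy harvesting communication. \emph{IEEE J. Sel. Areas Commun.} 33.
\item Feinstein, A. (1954). A new basic theorem of information theory. \emph{IRE Trans. Inf. Theory} 4.
\item Jog, V. and Anantharam, V. (2016). A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint. \emph{IEEE Trans. Inf. Theory} 62.
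\item Kesselheim, T., Molinaro, M., Patton, K., and Singla, S. (2026). Online algorithms via minimax and posterior matching. arXiv:2608.01616.
\item Levi, R., P\'al, M., Roundy, R. O., and Shmoys, D. B. (2007). Approximation algorithms for stochastic inventory control models. \emph{Math. Oper. Res.} 32.
\item Manshadi, V., Niazadeh, R., and Rodilitz, S. (2021). Fair dynamic rationing. arXiv:2102.01240.
\item Mao, W. and Hassibi, B. (2017). Capacity analysis of discrete energy harvesting channels. \emph{IEEE Trans. Inf. Theory} 63.
\item Ozel, O. and Ulukus, S. (2011). AWGN channel under time-varying amplitude constraints with causal information at the transmitter. \emph{Asilomar Conf. Signals, Systems and Computers}.
\item Ozel, O. and Ulukus, S. (2012). Achieving AWGN capacity under stochastic energy harvesting. \emph{IEEE Trans. Inf. Theory} 58.
\item Shannon, C. E. (1958). Channels with side information at the transmitter. \emph{IBM J. Res. Dev.} 2.
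\item Shaviv, D., Nguyen, P.-M., and \"Ozg\"ur, A. (2016). Capacity of the energy-harvesting channel with a finite battery. \emph{IEEE Trans. Inf. Theory} 62.
\item Shaviv, D. and \"Ozg\"ur, A. (2016). Universally near optimal online power control for energy harvesting nodes. \emph{IEEE J. Sel. Areas Commun.} 34.
\item Shaviv, D. and \"Ozg\"ur, A. (2018). Online power control for block i.i.d.\ energy harvesting channels. \emph{IEEE Trans. Inf. Theory} 64.
\item Tutuncuoglu, K. and Yener, A. (2012). Optimum transmission policies for battery limited energy harvesting nodes. \emph{IEEE Trans. Wireless Commun.} 11.
\item Ulukus, S., Yener, A., Erkip, E., Simeone, O., Zorzi, M., Grover, P., and Huang, K. (2015). Energy harvesting wireless communications: A review of recent advances. \emph{IEEE J. Sel. Areas Commun.} 33.
\item Yaari, M. E. (1965). Uncertain lifetime, life insurance, and the theory of the consumer. \emph{Rev. Econ. Stud.} 32.
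\item Yang, S. and Chen, J. (2020). A maximin optimal online power control policy for energy harvesting communications. \emph{IEEE Trans. Wireless Commun.} 19.
\end{list}}

\appendix

\section{Proof of Lemma~\ref{lem:limit} (Section~\ref{sec:model})}\label{apx:limit}

Let $\tau^{(m)}$ be the sum defining $\tau$, truncated at $s=m$. Let $\mathcal G_k=\sigma(S_{-k},\dots,S_0)$ and $H_{k,m}=\Ex[\tau^{(m)}\mid\mathcal G_k]$. By stationarity, $H_t$ has the same law as $H_{t-1,n-t}$. Since $0\le r(B/H_t)\le r(B)$, it suffices to show that $H_{k,m}\to H$ almost surely as $k,m\to\infty$.

If $p_0=0$ almost surely, then $H_{k,m}=m+1$ and $H=\infty$, so the claim holds. Assume otherwise. By stationarity and a telescoping sum,
\[
\Ex[p_0\tau]=\Ex\Big[\sum_{s\ge0}p_{-s}\prod_{i=-s+1}^{0}(1-p_i)\Big]\le1.
\]
For $j\ge0$ and $\epsilon>0$, let $\Omega\in\mathcal G_j$ be the event that $p_{-j}\ge\epsilon$ and $p_i=0$ for $-j<i\le0$. On $\Omega$, the untruncated refill time measured from slot $-j$ equals $j+\tau$. The display above, shifted by $j$ slots, therefore gives $\Ex[\tau\mathbf 1_\Omega]\le1/\epsilon$. For $k\ge j$ and $m\ge m_0$,
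\[
\Ex[\tau^{(m_0)}\mathbf 1_\Omega\mid\mathcal G_k]\ \le\ H_{k,m}\mathbf 1_\Omega\ \le\ \Ex[\tau\mathbf 1_\Omega\mid\mathcal G_k].
\]
Apply L\'evy's upward theorem to both bounds and then let $m_0\to\infty$. This shows that $H_{k,m}\to H$ almost surely on $\Omega$. By ergodicity, some slot $i\le0$ has $p_i>0$ almost surely. Hence countably many events of this form cover the sample space up to a null set. \qed

\section{Proof of Proposition~\ref{prop:offline} (Section~\ref{sec:upper})}\label{apx:offline}

Let $M=\lceil B\rceil$ and $\eta=\sum_{k=1}^M1/k$, so that $\ln M\le\eta\le1+\ln M$.

\runin{Upper bound:}
Consider the policy that spends the fraction $z_t(x)=1/(k\eta)$ of unit $x$ in its $k$th live slot for $k\le M$, and nothing afterwards. It is feasible by Lemma~\ref{lem:units}(a). We claim that for every $t\in W_x$,
\[
r(Bz_t(x))\ge r(2B/|W_x|)-\tfrac12\log(3\eta).
\]
If $k\le M$, this follows from \eqref{eq:scale} and $k\le|W_x|$. If $k>M$, then $|W_x|>B$, so $r(2B/|W_x|)\le r(2)=\frac12\log3$ and the right side is at most zero.

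Now let $(g^*_t)$ be any feasible sequence. By Lemma~\ref{lem:units}(b) and concavity, $\sum_{t\in W_x}r(g^*_t)\le|W_x|\,r(2B/|W_x|)$. Using concavity again, together with Lemma~\ref{lem:units}(c),
\[
\sum_tr(g_t)\ \ge\ \frac1B\int\sum_{t\in W_x}r(Bz_t(x))\,dx\ \ge\ \sum_tr(g^*_t)-\frac n2\log(3\eta).
\]

\runin{Lower bound:}
Let $B=M$. Let $E_t=B$ at the points of a stationary renewal process and $E_t=0$ elsewhere. The gaps $T\in\{1,\dots,M\}$ satisfy $\Pr[T\ge\ell]=1/\ell$ for $\ell\le M$. Let $a$ be the position of slot $0$ within its gap, with $a=1$ at a renewal. Then $\Pr[a=\ell]=1/(\ell\eta)$. Given the past, the current gap is distributed as $T$ conditioned on $T\ge a$, and $\tau=T-a+1$. Therefore
\[
H=a\sum_{\ell=a}^{M}\frac1\ell=a\eta\,Q(a),\qquad\text{where } Q(\ell)=\Pr[a\ge\ell].
\]
Since $\Pr[Q(a)\le v]\le v$, we have $\Ex[\ln Q(a)]\ge-1$. Since $\Pr[\tau/a\ge v\mid a]\le1/v$, we have $\Ex[\ln(\tau/a)]\le1$. Hence $\Ex[\ln(H/\tau)]\ge\ln\eta-2$.

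The offline problem is the stationary setting with $S_t=(E_s)_{s\ge t}$, and its projected rate is $\Phi^{\rm off}=\Ex[r(B/\tau)]$. Because $H\le B$, we have $r(B/H)\le\frac12\log(2B/H)$. Also $r(B/\tau)\ge\frac12\log(B/\tau)$. It follows that
\[
\Phi^{\rm off}-\Phi\ \ge\ \tfrac12\log\eta-\log e-\tfrac12.
\]
Apply Theorem~\ref{thm:ppa} to the offline problem, Theorem~\ref{thm:upper} to the online problem, and Lemma~\ref{lem:limit} to both. The total constant is $\log e+\frac12+\frac12\log e+\frac{\log e}{e}<3.2$. \qed

\section{Proof of Lemma~\ref{lem:stationary} (Section~\ref{sec:capacity})}\label{apx:stationary}

Let $(\gamma_t)$ be a policy for horizon $N$ with throughput at least $\Theta_N-\epsilon$, and let $(b_t)$ be its battery levels.

\runin{Removing the initial charge:}
Run a second battery $(b'_t)$ from $b'_1=0$, spending $\gamma'_t=\min\{\gamma_t,b'_t\}$. The map $y\mapsto\min\{B,y+E\}$ is nondecreasing and $1$-Lipschitz. By induction,
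\[
0\le b_{t+1}-b'_{t+1}\le(b_t-b'_t)-(\gamma_t-\gamma'_t).
\]
Together with $\gamma_N-\gamma'_N\le b_N-b'_N$, this gives $\sum_t(\gamma_t-\gamma'_t)\le B$. Since $r$ is subadditive and concave, the throughput of $(\gamma'_t)$ is at least $\Theta_N-\epsilon-r(B/N)$.

\runin{Averaging over offsets:}
Write $\gamma'_i=\gamma'_i(S_1,\dots,S_i)$. For each offset $o\in\{1,\dots,N\}$, consider the policy that is silent before slot $o$ and then runs $\gamma'$ afresh on consecutive blocks of $N$ slots. It is feasible, because $\gamma'$ needs no initial charge and \eqref{eq:battery} is monotone in the battery level. The average of these $N$ policies is feasible by \eqref{eq:window}. In a slot $t\ge N$, the offsets place $t$ at each of the $N$ positions in a block exactly once, so the average equals
\[
g_t=\frac1N\sum_{i=1}^N\gamma'_i(S_{t-i+1},\dots,S_t).
\]
Setting $g_t=0$ for $t<N$ preserves feasibility. By concavity and stationarity, $\Ex[r(g_N)]\ge\frac1N\sum_i\Ex[r(\gamma'_i)]$. \qed

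\section{Proof of Proposition~\ref{prop:fixed}}\label{apx:fixed}

We have $\Phi=\frac12r(B/2)+\frac12r(\sqrt B)=\frac38\log B+O(1)$. The claim about the PPA policy follows from Theorems~\ref{thm:upper} and~\ref{thm:ppa} and Lemma~\ref{lem:limit}.

In the long run, half of the slots are on, half are off, and runs of off slots begin at rate $\rho/2$ per slot. We consider two cases.
\begin{enumerate}[label=(\roman*)]
\item \emph{Large fraction ($\theta\ge B^{-1/4}$).} The on slots contribute at most $\frac12r(B)=\frac14\log B+O(1)$. The $k$th slot of an off run spends at most $Be^{-\theta(k-1)}$, so the whole run earns $O(\theta^{-1}\log^2B)$. The off slots thus contribute $O(B^{-1/4}\log^2B)$, which is $O(1)$.
\item \emph{Small fraction ($\theta<B^{-1/4}$).} The on slots contribute at most $\frac12r(B^{3/4})=\frac3{16}\log B+O(1)$. Each off run spends at most $B$, so the average spending per off slot is at most $\rho B=\sqrt B$. By concavity, the off slots contribute at most $\frac12r(\sqrt B)=\frac18\log B+O(1)$.
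\end{enumerate}
In both cases the total is at most $\frac5{16}\log B+O(1)$. \qed

\end{document}
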